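\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks

\def\rr{{\mathbb R}}
\def\rn{{\mathbb R^n}}
\def\rp{{\mathbb R^{1+n}_+}}
\def\az{\alpha}
\def\ls{\lesssim}
\def\cp{C^{(\alpha)}_{p,q}}
\def\bl{\mathcal B}
\def\dimh{\dim^{(\alpha)}_H}

\begin{document}

\title[Regularity and capacity by elementary means]
{Regularity and Capacity for the Fractional Dissipative Operator
by Elementary Means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note gives short proofs of the results of Jiang, Xiao, Yang and Zhai
on the regularity, the capacity and the blow-up set associated with
$(\partial_t+(-\Delta)^\alpha)u=F\in L^q_tL^p_x$. The inequalities of
H\"older, Minkowski and Young, together with a count of disjoint balls,
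replace the Strichartz estimate, the maximal theorem, the minimax theorem
and Frostman's lemma. The same count gives the sharp bound for the Hausdorff
dimension of the blow-up set off the diagonal $p=q$ as well. Two of the
original inequalities need an additional hypothesis, as counterexamples show.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and the main results}\label{s1}

This section states the results to be proved. They cover Theorems 1.2--1.3
and Corollary 1.4 of Jiang, Xiao, Yang and Zhai \cite{JXYZ}. All references
to that paper are to its arXiv text of 2012.

\subsection{The equation and its kernel}
Let $n\ge1$, $\az\in(0,1)$ and $\rp:=(0,\infty)\times\rn$. Duhamel's formula
for the problem
$$
\begin{cases}
(\partial_t+(-\Delta)^\az)u=F\quad\hbox{in }\rp;\\
u(0,\cdot)=f\quad\hbox{in }\rn
\end{cases}
$$
reads $u=R_\az f+S_\az F$, where
$$
\begin{cases}
K_t(x):=(2\pi)^{-n}\int_\rn e^{ix\cdot\xi-t|\xi|^{2\az}}\,d\xi;\\
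R_\az f(t,x):=\int_\rn K_t(x-y)f(y)\,dy;\\
S_\az F(t,x):=\int_0^t\int_\rn K_s(y)F(t-s,x-y)\,dy\,ds.
\end{cases}
$$
The kernel is smooth in $\rp$, and it satisfies $K_s*K_t=K_{s+t}$ and
$K_t(x)=t^{-\frac n{2\az}}K_1(t^{-\frac1{2\az}}x)$. As in \cite{JXYZ}, we
start from the classical bounds
\begin{equation}\label{ker}
K_t(x)\approx t\big(t^{\frac1{2\az}}+|x|\big)^{-n-2\az}
\quad\hbox{and}\quad
|\nabla K_1(x)|\ls(1+|x|)^{-n-1};
\end{equation}
see \cite{BG} for the first, and \cite[Lemma 5]{BJ} or
\cite[Remark 2.1]{MYZ} for the second. Constants in $\ls$ and $\approx$
depend only on $n$, $\az$ and the exponents involved.

Unless otherwise stated, $1\le p<\infty$ and $1<q<\infty$. We write $p',q'$
for the conjugate exponents, $p\wedge q:=\min\{p,q\}$,
$p\vee q:=\max\{p,q\}$, $|A|$ for the Lebesgue measure of $A$, and
$\|\cdot\|_p$ for the norm of $L^p(\rn)$. Put
$$
\|F\|:=\|F\|_{L^q_tL^p_x}=\Big(\int_0^\infty\|F(t,\cdot)\|_p^q\,dt\Big)^{\frac1q},
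\qquad
\sigma:=\frac np+\frac{2\az}q-2\az,
$$
so that $\frac n{2\az p}=\frac1{q'}+\frac\sigma{2\az}$. The parabolic ball
with center $z_0=(t_0,x_0)\in\rp$ and radius $r$ is
$$
B_r(z_0):=\{(t,x)\in\rp:\ |t-t_0|<r^{2\az}\ \&\ |x-x_0|<r\}.
$$

\subsection{Regularity estimates}
Let $D_y$ be the difference in the space variable:
$D_yv(x):=v(x+y)-v(x)$.

\begin{theorem}[{cf. \cite[Theorem 1.2]{JXYZ}}]\label{t1}
\leavevmode

{\rm(i)} $R_\az f\in C(\rp)$ for every $f\in L^p(\rn)$, $1\le p\le\infty$.

{\rm(ii)} If $\sigma=0$, then there is $C=C(n,\az,p,q)>0$ such that
$$
\frac1T\int_0^T\exp\bigg[\Big(\frac{\|S_\az F(t,\cdot)\|_\infty}
{C\|F\|}\Big)^{q'}\bigg]\,dt\le1+e
$$
whenever $T>0$ and $0<\|F\|<\infty$. In particular, for $r_0=t_0^{\frac1{2\az}}$,
$$
\frac1{|B_{r_0}(t_0,x_0)|}\iint_{B_{r_0}(t_0,x_0)}
\exp\bigg[\Big(\frac{|S_\az F|}{C\|F\|}\Big)^{q'}\bigg]\,dx\,dt\le1+e.
$$

{\rm(iii)} If $\gamma:=-\sigma>0$ and $\|F\|<\infty$, then, for all
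$(t,x)\in\rp$, $h>0$ and $y\in\rn$,
$$
\begin{cases}
|S_\az F(t+h,x)-S_\az F(t,x)|\ls h^{\frac\gamma{2\az}}\|F\|;\\
|D_y^kS_\az F(t,x)|\ls|y|^\gamma\|F\|\quad\hbox{for }k\in\{1,2\}
\hbox{ with }k>\gamma.
\end{cases}
$$
In particular, if $\gamma<1$, then any two points of $\rp$ satisfy
\begin{equation}\label{hol}
|S_\az F(t,x)-S_\az F(t_0,x_0)|
\ls\big(|t-t_0|^{\frac\gamma{2\az}}+|x-x_0|^\gamma\big)\|F\|.
\end{equation}
\end{theorem}

Since $\gamma<2\az$, the choice $k=2$ is always allowed, and $\gamma<1$ is
automatic when $\az\le\frac12$. In \cite{JXYZ}, \eqref{hol} is stated for
nearby points and every $\gamma>0$. It is false for $\gamma\ge1$ (see
\S\ref{ss}), and in that range the estimate for second differences takes
its place.

\subsection{Capacity and dimension estimates}
For $E\subset\rp$ let
$$
c(E):=\inf\big\{\|F\|^{p\wedge q}:\ F\ge0\ \&\ S_\az F\ge1\hbox{ on }E\big\}.
$$
The capacity $\cp$ of \cite{JXYZ} equals $c$ on compact sets. It is extended
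to open sets by a supremum over compact subsets, and then to all sets by an
infimum over open supersets (cf. \cite[\S2.2]{AH}). We use only the immediate
consequence
\begin{equation}\label{sand}
c(K)\le\cp(E)\le c(G)\quad\hbox{if }K\subset E\subset G,\
K\hbox{ is compact and }G\hbox{ is open}.
\end{equation}
For $\sigma\ge0$ set
$$
\psi(r):=
\begin{cases}
r^\sigma&\hbox{if }\sigma>0;\\
\big(\ln_+\frac1r\big)^{-\frac1{q'}}&\hbox{if }\sigma=0,
\end{cases}
$$
where $\ln_+:=\max\{\ln,0\}$.

\begin{theorem}[{cf. \cite[Theorem 1.3]{JXYZ}}]\label{t2}
If
$$
\begin{cases}
\sigma\ge0;\\
0<r<\frac12;\\
4r^\az\le t_0\le r^{-1},
\end{cases}
$$
then
$$
\cp\big(B_r(t_0,x_0)\big)\approx\psi(r)^{p\wedge q}.
$$
In particular, this holds for any fixed $(t_0,x_0)\in\rp$ as $r\to0$.
\end{theorem}

Given an increasing function $\phi$ with $\phi(0)=0$, let
$H^{\phi,\az}_\delta(E)$ be the infimum of $\sum_j\phi(r_j)$ over the countable
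covers of $E$ by parabolic balls of radii $r_j<\delta$, and let
$H^{\phi,\az}:=\lim_{\delta\to0}H^{\phi,\az}_\delta$. For $\phi(r)=r^d$ this
measure is written $H^{d,\az}$, and $\dimh E:=\inf\{d:\ H^{d,\az}(E)=0\}$.
We divide \cite[Corollary 1.4]{JXYZ} into two statements, the first of which
collects its inequalities for the capacity.

\begin{corollary}\label{c3}
\leavevmode

{\rm(i)} If $A\subset(0,\infty)$ and $B\subset\rn$ are bounded Borel sets and
$$
\begin{cases}
p<\tilde p<\infty;\\
q<\tilde q<\infty;\\
\big(\frac1q-\frac1{\tilde q}\big)+\frac n{2\az}\big(\frac1p-\frac1{\tilde p}\big)=1,
\end{cases}
$$
then
$$
|A|^{\frac{p\wedge q}{\tilde q}}|B|^{\frac{p\wedge q}{\tilde p}}\ls\cp(A\times B).
$$

{\rm(ii)} If $\sigma\ge0$, $\phi:=\psi^{p\wedge q}$ and $t_*>0$, then there is
$\delta\in(0,1)$ such that
$$
\cp(E)\ls H^{\phi,\az}_\delta(E),\quad\forall E\subset[t_*,\infty)\times\rn.
$$
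\end{corollary}

Part (ii) applies to every compact subset of $\rp$, and to $A\times B$ when
$\inf A>0$. The last condition is absent from \cite[Corollary 1.4(i)]{JXYZ},
but it cannot be omitted (see \S\ref{ss}).

The second statement concerns the blow-up set
$$
\bl[F]:=\{z\in\rp:\ S_\az F(z)=\infty\}.
$$

\begin{theorem}\label{t4}
Let $F\ge0$ and $\|F\|<\infty$.

{\rm(i)} If $\sigma>0$, then
$$
\dimh\bl[F]\le d_{p,q}:=\min\big\{n-2\az(p\wedge q-1),\ (p\vee q)\sigma\big\},
$$
and equality holds for some such $F$.

{\rm(ii)} If $\sigma=0$, then $H^{\phi,\az}(\bl[F])=0$ for
$\phi(r)=(\ln_+\frac1r)^{-\eta}$ with any $\eta>(p\vee q)/q'$.
\end{theorem}

The first number in the minimum is the bound of \cite[Corollary 1.4(ii)]{JXYZ}.
In \cite[Corollary 1.4(iii)]{JXYZ}, conclusion (ii) is obtained for
$\eta>p\wedge q$ under the further hypothesis $n-2\az(p\wedge q-1)=0$.
Together with $\sigma=0$ this forces $p=q$, and then our condition is the
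weaker $\eta>p-1$, as for Bessel potentials (cf. \cite[Chapter 5]{AH}).

The proofs in \cite{JXYZ} are the only earlier ones known to us; for
extensions to other settings and for trace inequalities, see
\cite{HLLS,LZ,SX}. In \cite{JXYZ}, the exponential integrability and the lower
bounds for the capacity rest on the Hardy--Littlewood maximal theorem and on
the Strichartz estimate of \cite{Zhai}. The blow-up set is treated through the
dual form of the capacity, which needs the minimax theorem, and through a
parabolic Frostman lemma. None of these tools appears below. One average in
time gives the exponential integrability and all the lower bounds for the
capacity. One test function gives both upper bounds. The blow-up set is
covered directly, with no use of capacity.

\section{Basics of the potential $S_\az F$}\label{s2}

We need two applications of H\"older's inequality and one of Minkowski's.

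\subsection{Averages in time}
The reduction to a convolution in time is also used in \cite{JXYZ,Zhai}.
Averaging a convolution over a set and cutting the kernel at the measure of
that set is the idea of O'Neil's lemma \cite{ON}; compare also Hedberg
\cite{He}.

\begin{proposition}\label{p1}
Let $0<T<\infty$, and let $A\subset(0,T)$ have measure $\tau>0$.

{\rm(i)} If $p<\tilde p<\infty$,
$\theta:=\frac n{2\az}(\frac1p-\frac1{\tilde p})\in(\frac1{q'},1)$ and
$\frac1{\tilde q}:=\theta-\frac1{q'}$, then
$$
\frac1\tau\int_A\|S_\az F(t,\cdot)\|_{\tilde p}\,dt\ls\tau^{-\frac1{\tilde q}}\|F\|.
$$

{\rm(ii)} If $\sigma=0$, then, with $C_0=C_0(n,\az,p,q)$,
$$
\frac1\tau\int_A\|S_\az F(t,\cdot)\|_\infty\,dt
\le C_0\Big(\ln\frac{eT}\tau\Big)^{\frac1{q'}}\|F\|.
$$
\end{proposition}

\begin{proof}
In case (ii) put $\tilde p=\infty$ and $\theta=\frac n{2\az p}=\frac1{q'}$.
Let $g(t):=\|F(t,\cdot)\|_p$ for $t>0$ and $g(t):=0$ otherwise. By \eqref{ker},
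\begin{equation}\label{kn}
\|K_s\|_\ell\approx s^{-\frac n{2\az}(1-\frac1\ell)},\quad1\le\ell\le\infty,
\end{equation}
so Young's inequality gives
$$
\|S_\az F(t,\cdot)\|_{\tilde p}\ls\int_0^Ts^{-\theta}g(t-s)\,ds,\quad t\in A.
$$
Average over $A$. Use H\"older's inequality in $t$ where $s<\tau$, and in $s$
where $s>\tau$. The average of the right side is then at most
$$
\bigg[\tau^{-\frac1q}\int_0^\tau s^{-\theta}\,ds
+\Big(\int_\tau^Ts^{-\theta q'}\,ds\Big)^{\frac1{q'}}\bigg]\|F\|.
$$
In case (i) both terms in the bracket are $\ls\tau^{\frac1{q'}-\theta}$. In case
(ii) they equal $q$ and $(\ln\frac T\tau)^{\frac1{q'}}$.
\end{proof}

\subsection{Tails and sums}
The next two statements allow $q=1$.

\begin{proposition}\label{p2}
Let $1\le p,q<\infty$, $\sigma\ge0$, $z=(t,x)\in\rp$ and $0<r<\frac12$.
If $F\ge0$ vanishes on $B_r(z)$, then
$$
S_\az F(z)\le C_t\,\frac{\|F\|}{\psi(r)},
$$
where $C_t$ depends only on $t,n,\az,p,q$.
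\end{proposition}

\begin{proof}
Where $F(t-s,x-y)\ne0$ we have $s^{\frac1{2\az}}+|y|\ge r$, so that
$K_s(y)\ls(r+s^{\frac1{2\az}}+|y|)^{-n}$ by \eqref{ker}. Since $p'>1$, the
$L^{p'}(dy)$-norm of this majorant is $\approx(r^{2\az}+s)^{-\frac n{2\az p}}$.
By H\"older's inequality,
$$
S_\az F(z)\ls\|F\|\,
\big\|(r^{2\az}+s)^{-\frac1{q'}-\frac\sigma{2\az}}\big\|_{L^{q'}((0,t),\,ds)}.
$$
The last norm is $\ls r^{-\sigma}$ if $\sigma>0$. If $\sigma=0$, then $q>1$ and it
equals $(\ln(1+tr^{-2\az}))^{\frac1{q'}}$.
\end{proof}

\begin{proposition}\label{p3}
Let $1\le p,q<\infty$. If $F,F_1,F_2,\dots$ are nonnegative and
$E_1,E_2,\dots$ are disjoint measurable sets, then
$$
\Big\|\sup_jF_j\Big\|^{p\wedge q}\le\sum_j\|F_j\|^{p\wedge q}
\quad\hbox{and}\quad
\sum_j\|F1_{E_j}\|^{p\vee q}\le\|F\|^{p\vee q}.
$$
\end{proposition}

\begin{proof}
We have $\|F\|^k=N_k(F^k)$, where $N_k:=\|\cdot\|_{L^{q/k}_tL^{p/k}_x}$.
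For $k=p\wedge q$ both exponents are at least $1$, so $N_k$ is subadditive;
apply this to $\sum_jF_j^k\ge(\sup_jF_j)^k$. For $k=p\vee q$ both are at most
$1$, so Minkowski's inequality is reversed and $N_k$ is superadditive on
nonnegative functions; apply this to $\sum_jF^k1_{E_j}\le F^k$.
\end{proof}

\section{Proofs of Theorems \ref{t1}, \ref{t2}, \ref{t4} and Corollary \ref{c3}}\label{s3}

We take the statements in order. The examples, including the case of equality
in Theorem \ref{t4}(i), are in \S\ref{ss}; nothing else depends on them.

\subsection{Proof of Theorem \ref{t1}}
(i) For $(t,x)$ in a compact subset of $\rp$, \eqref{ker} bounds $K_t(x-y)$ by a
fixed multiple of $(1+|y|)^{-n-2\az}\in L^{p'}(\rn)$. Continuity follows by
dominated convergence.

(ii) Put $w(t):=\big(\|S_\az F(t,\cdot)\|_\infty/(C_0\|F\|)\big)^{q'}$ and let
$\lambda>0$. If $A=\{t\in(0,T):\ w(t)>\lambda\}$ has positive measure, then
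Proposition \ref{p1}(ii) gives $\lambda\le\ln(eT/|A|)$. Hence
$|A|\le Te^{1-\lambda}$, and
$$
\frac1T\int_0^Te^{w(t)/2}\,dt
\le1+\frac12\int_0^\infty e^{\lambda/2}e^{1-\lambda}\,d\lambda=1+e.
$$
This is the first assertion, with $C=2^{1/q'}C_0$. For the second take
$T=2t_0$, since $B_{r_0}(t_0,x_0)=(0,2t_0)\times\{|x-x_0|<r_0\}$.

(iii) We move the differences onto the kernel, as is customary for Riesz
potentials. Let $\theta:=\frac n{2\az p}=\frac1{q'}-\frac\gamma{2\az}$. Then
$\|K_s\|_{p'}\approx s^{-\theta}$ and $\theta q'<1$, so the integral defining
$S_\az F$ converges absolutely at every point. Moreover,
\begin{equation}\label{diff}
\|\partial_sK_s\|_{p'}\ls s^{-\theta-1},\qquad
\|D_y^kK_s\|_{p'}\ls s^{-\theta}\min\big\{1,|y|s^{-\frac1{2\az}}\big\}^k
\quad(k=1,2).
\end{equation}
By scaling it is enough to check these at $s=1$. The first holds because
$-2\az s\,\partial_sK_s=nK_s+x\cdot\nabla K_s$ is then $O((1+|x|)^{-n})$, and
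$p'>1$. For the second, \eqref{ker} gives
$$
\|D_yK_s\|_\ell\le\min\{2\|K_s\|_\ell,\,|y|\,\|\nabla K_s\|_\ell\}\ls\min\{1,|y|\}
$$
for $s\in\{\frac12,1\}$ and $1\le\ell\le\infty$. This settles $k=1$, and $k=2$
follows from $D_y^2K_1=D_yK_{1/2}*D_yK_{1/2}$ and Young's inequality.

Now let $\|F\|=1$ and put $K_s:=0$ for $s\le0$. H\"older's inequality and
\eqref{diff} give
\begin{align*}
|S_\az F(t+h,x)-S_\az F(t,x)|^{q'}
&\le\int_{-h}^\infty\|K_{s+h}-K_s\|_{p'}^{q'}\,ds\\
&\ls\int_0^{2h}s^{-\theta q'}\,ds+h^{q'}\int_h^\infty s^{-(\theta+1)q'}\,ds
\approx h^{\frac{\gamma q'}{2\az}}
\end{align*}
and, with $s=\rho^{2\az}$,
$$
|D_y^kS_\az F(t,x)|^{q'}\le\int_0^\infty\|D_y^kK_s\|_{p'}^{q'}\,ds
\ls\int_0^\infty\rho^{\gamma q'}\min\Big\{1,\frac{|y|}\rho\Big\}^{kq'}\,\frac{d\rho}\rho
\approx|y|^{\gamma q'}.
$$
The last integral converges because $0<\gamma<k$. \qed

\subsection{Proof of Theorem \ref{t2}}
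{\it Lower bound.} The ball contains the compact set $A\times B$, where
$A=[t_0-\frac12r^{2\az},t_0]$ and $B=\{|x-x_0|\le\frac r2\}$. Suppose that $F\ge0$ and
$S_\az F\ge1$ on $A\times B$, and apply Proposition \ref{p1} with $T=2t_0\le2/r$.

If $\sigma>0$, then $\frac n{2\az p}>\frac1{q'}$, so some $\tilde p\in(p,\infty)$
has $\theta\in(\frac1{q'},1)$. Part (i) gives
$\|F\|\gtrsim r^{\frac n{\tilde p}+\frac{2\az}{\tilde q}}=r^\sigma$.
If $\sigma=0$, part (ii) gives $1\ls(\ln\frac1r)^{\frac1{q'}}\|F\|$.
In both cases $\|F\|\gtrsim\psi(r)$, and \eqref{sand} yields the lower bound.

{\it Upper bound.} We use a truncated power, as \cite{JXYZ} does for $\sigma=0$,
but support it inside a backward paraboloid. For $a:=2r^{2\az}<b\le t_0$ let
$$
F(t_0-s,y):=
\begin{cases}
s^{-1}&\hbox{if }a<s<b\ \&\ |y-x_0|<s^{\frac1{2\az}};\\
0&\hbox{otherwise}.
\end{cases}
$$
If $(t,x)\in B_r(t_0,x_0)$ and $F(t_0-s,y)\ne0$, then
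$\frac s2<t-t_0+s<\frac{3s}2$ and $|x-y|<2s^{\frac1{2\az}}$. Hence
$K_{t-t_0+s}(x-y)\gtrsim s^{-\frac n{2\az}}$ by \eqref{ker}. Integrating in $y$,
we find
$$
S_\az F\gtrsim\int_a^b\frac{ds}s=\ln\frac ba\ \hbox{ on }B_r(t_0,x_0),
\qquad
\|F\|^q\approx\int_a^bs^{\frac{q\sigma}{2\az}}\,\frac{ds}s.
$$
Take $b=4r^{2\az}$ if $\sigma>0$, and $b=2r^\az$ if $\sigma=0$. In both cases
$\|F\|/\ln\frac ba\approx\psi(r)$. Thus
\begin{equation}\label{up}
c\big(B_r(t_0,x_0)\big)\ls\psi(r)^{p\wedge q}
\quad\hbox{whenever }0<r<\tfrac12\ \&\ 4r^\az\le t_0,
\end{equation}
and \eqref{sand} completes the proof. \qed

\subsection{Proof of Corollary \ref{c3}}
(i) By \eqref{sand} and the inner regularity of Lebesgue measure, we may take
$A$ and $B$ compact and of positive measure. The hypotheses say that
$\theta=\frac1{q'}+\frac1{\tilde q}\in(\frac1{q'},1)$. If $S_\az F\ge1$ on
$A\times B$, then Proposition \ref{p1}(i) gives
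$|B|^{1/\tilde p}\ls|A|^{-1/\tilde q}\|F\|$, as required.

(ii) Choose $\delta\in(0,\frac12)$ with $5\delta^\az\le t_*$. Cover $E$ by balls
$B_{r_j}(t_j,x_j)$ with $r_j<\delta$, discard those that miss $E$, and let $G$
be the union of the rest. Then $t_j>t_*-r_j^{2\az}\ge4r_j^\az$. By \eqref{up}
there are $F_j\ge0$ with $S_\az F_j\ge1$ on the $j$-th ball and
$\|F_j\|^{p\wedge q}\ls\phi(r_j)$. By \eqref{sand} and Proposition \ref{p3},
$$
\cp(E)\le c(G)\le\Big\|\sup_jF_j\Big\|^{p\wedge q}\ls\sum_j\phi(r_j).
$$
Take the infimum over all covers. \qed

\subsection{Proof of Theorem \ref{t4}}
A potential can be infinite only where $F$ concentrates, and $F$ can concentrate
on only a few disjoint balls. This way of bounding exceptional sets is classical
for Sobolev functions (cf. \cite{FZ}). A mixed-norm version appears in the work of
Gustafson, Kang and Tsai on the Navier--Stokes equations
\cite[Theorem 1.2]{GKT}.

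Put $M:=p\vee q$. We claim that, for $1\le p,q<\infty$ and $\sigma\ge0$,
\begin{equation}\label{null}
H^{\psi^k,\az}(\bl[F])=0,\quad\forall k>M.
\end{equation}
Let $\|F\|=1$. Define $r_j$ by $\psi(r_j)=2^{-j}$, fix $j_0\ge1$ with
$r_{j_0}<\frac12$, and set
$$
E_j:=\big\{z\in\rp:\ \|F1_{B_{r_j}(z)}\|>j^{-2}2^{-j}\big\},\quad j\ge j_0.
$$
Given $z=(t,x)$, split $F$ into its part outside $B_{r_{j_0}}(z)$ and its parts
on the shells $B_{r_j}(z)\setminus B_{r_{j+1}}(z)$. Proposition \ref{p2}, applied
to each part, gives
$$
S_\az F(z)\le C_t\Big(2^{j_0}+\sum_{j\ge j_0}2^{j+1}\|F1_{B_{r_j}(z)}\|\Big).
$$
So every point of $\bl[F]$ lies in infinitely many $E_j$.

By Proposition \ref{p3}, a disjoint family of balls of radius $r_j$ with centers
in $E_j$ has at most $(j^22^j)^M$ members. Take a maximal one. For $z\in E_j$ the
ball $B_{r_j}(z)$ meets one of its members, so the concentric balls of radius
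$2^{1/\az}r_j$ cover $E_j$. Also $\psi(2^{1/\az}r_j)\ls2^{-j}$ for large $j$.
Hence, for each $\delta>0$ and all large $J$,
$$
H^{\psi^k,\az}_\delta(\bl[F])\ls\sum_{j\ge J}j^{2M}2^{-j(k-M)}.
$$
Letting $J\to\infty$ proves \eqref{null}.

For $\sigma=0$, \eqref{null} is assertion (ii). For $\sigma>0$ it gives
$\dimh\bl[F]\le(p\vee q)\sigma$. To obtain the other bound in (i), let
$m:=p\wedge q$ and $U:=(0,N)\times\{|x|<N\}$. Then $F1_U\in L^m_tL^m_x$ by
H\"older's inequality. Since $U$ is open, Proposition \ref{p2} shows that
$\bl[F]\cap U\subset\bl[F1_U]$. For the pair $(m,m)$ the number $\sigma$ becomes
$\frac{n+2\az}m-2\az\ge\sigma>0$. So \eqref{null} for this pair gives
$$
H^{d,\az}(\bl[F]\cap U)=0,\quad\forall d>n-2\az(m-1).
$$
Take the union over $N=1,2,\dots$. \qed

\subsection{Sharpness of the statements}\label{ss}
{\it Equality in Theorem \ref{t4}{\rm(i)}.} For an integer $N\ge1$ and $0<s<N$,
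consider the Cantor set in $[1,2]^N$ made of $2^N$ corner copies of itself with
ratio $2^{-N/s}$. Counting the cubes of side about $\varepsilon\le1$ in its
construction gives two facts. Its $\varepsilon$-neighborhood has measure
$\ls\varepsilon^{N-s}$, and its natural probability measure gives mass
$\ls\varepsilon^s$ to every Euclidean ball of radius $\varepsilon$. Suppose that
\begin{equation}\label{ab}
0<a<2\az,\qquad0<b<n,\qquad\frac aq+\frac bp<\sigma.
\end{equation}
Let $A\subset\rr$ and $B\subset\rn$ be such sets with $s=\frac a{2\az}$ and $s=b$,
respectively. The product measure gives mass $\ls r^{a+b}$ to every parabolic
ball of radius $r\le1$, so $\dimh(A\times B)\ge a+b$.

For $0<r\le1$ let $F_r$ equal $r^{-2\az}$ on $\bigcup_{z\in A\times B}B_r(z)$ and
$0$ elsewhere. Then $\|F_r\|\ls r^{\sigma-\frac aq-\frac bp}$, and by scaling
$$
S_\az F_r\ge\int_0^1\int_{|y|<1}K_s(y)\,dy\,ds>0\quad\hbox{on }A\times B.
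$$
Hence $F:=\sum_{j\ge0}F_{2^{-j}}$ has $\|F\|<\infty$ and $\bl[F]\supset A\times B$.

The closure of the region \eqref{ab} contains the point
$$
(a,b)=
\begin{cases}
(0,p\sigma)&\hbox{if }p\ge q;\\
(q\sigma,0)&\hbox{if }p<q\ \&\ n\le2\az p;\\
(2\az,n-2\az p)&\hbox{if }p<q\ \&\ n>2\az p,
\end{cases}
$$
at which $a+b$ is one of the two numbers defining $d_{p,q}$. So there are
$G_i\ge0$ with $\|G_i\|=1$ and $\dimh\bl[G_i]\ge d_{p,q}-\frac1i$. The function
$\sum_{i\ge1}2^{-i}G_i$ gives equality.

\smallskip
{\it Failure of \eqref{hol} for $\gamma\ge1$.} Suppose that
$D_yS_\az F(1,0)=O(|y|^\gamma)$ as $y\to0$ for each $F\in L^q_tL^p_x$. The
functional $F\mapsto D_yS_\az F(1,0)$ has norm $\|D_yK\|_*$, where
$\|G\|_*^{q'}:=\int_0^1\|G(s,\cdot)\|_{p'}^{q'}\,ds$. The uniform boundedness
principle gives $\|D_{y_j}K\|_*=O(j^{-\gamma})$ for $y_j=(1/j,0,\dots,0)$. By
Fatou's lemma, $\|\partial_{x_1}K\|_*$ is then finite if $\gamma=1$ and zero if
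$\gamma>1$. But scaling gives
$$
\|\partial_{x_1}K\|_*^{q'}
=\|\partial_{x_1}K_1\|_{p'}^{q'}\int_0^1s^{\frac{(\gamma-1)q'}{2\az}}\,\frac{ds}s,
$$
which is infinite if $\gamma=1$ and positive if $\gamma>1$. Thus \eqref{hol}
fails even locally, and even with a constant depending on $F$.

\smallskip
{\it Failure of Corollary \ref{c3}{\rm(ii)} for $t_*=0$.} Let
$B=\{|x|\le1\}$ and $E=(0,1)\times B$. Since $E$ is bounded,
$H^{\phi,\az}_\delta(E)<\infty$ for every $\delta\in(0,1)$. On the other hand,
the inequalities of Young and H\"older give
$\|S_\az F(t,\cdot)\|_p\le t^{1/q'}\|F\|$. Therefore
$$
\cp(E)\ge c(\{t\}\times B)\gtrsim t^{-\frac{p\wedge q}{q'}},\quad\forall t\in(0,1),
$$
and so $\cp(E)=\infty$.

\begin{thebibliography}{99}

\bibitem{AH} D. R. Adams and L. I. Hedberg,
\emph{Function Spaces and Potential Theory}, Springer, Berlin, 1996.

\bibitem{BG} R. M. Blumenthal and R. K. Getoor,
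Some theorems on stable processes,
\emph{Trans. Amer. Math. Soc.} \textbf{95} (1960), 263--273.

\bibitem{BJ} K. Bogdan and T. Jakubowski,
Estimates of heat kernel of fractional Laplacian perturbed by gradient operators,
\emph{Comm. Math. Phys.} \textbf{271} (2007), 179--198.

\bibitem{FZ} H. Federer and W. P. Ziemer,
The Lebesgue set of a function whose distribution derivatives are $p$-th power
summable, \emph{Indiana Univ. Math. J.} \textbf{22} (1972), 139--158.

\bibitem{GKT} S. Gustafson, K. Kang and T.-P. Tsai,
Regularity criteria for suitable weak solutions of the Navier--Stokes equations
near the boundary, \emph{J. Differential Equations} \textbf{226} (2006),
594--618; arXiv:math/0505190.

\bibitem{He} L. I. Hedberg, On certain convolution inequalities,
\emph{Proc. Amer. Math. Soc.} \textbf{36} (1972), 505--510.

\bibitem{HLLS} J. Huang, P. Li, Y. Liu and S. Shi,
Fractional heat semigroups on metric measure spaces with finite densities and
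applications to fractional dissipative equations, arXiv:1908.07895.

\bibitem{JXYZ} R. Jiang, J. Xiao, D. Yang and Z. Zhai,
Regularity and capacity for the fractional dissipative operator,
arXiv:1212.0744; \emph{J. Differential Equations} \textbf{259} (2015), 3495--3519.

\bibitem{LZ} P. Li and Z. Zhai,
Application of capacities to space-time fractional dissipative equations I:
regularity and the blow-up set, \emph{Canad. J. Math.} \textbf{75} (2023).

\bibitem{MYZ} C. Miao, B. Yuan and B. Zhang,
Well-posedness of the Cauchy problem for the fractional power dissipative
equations, \emph{Nonlinear Anal.} \textbf{68} (2008), 461--484.

\bibitem{ON} R. O'Neil, Convolution operators and $L(p,q)$ spaces,
\emph{Duke Math. J.} \textbf{30} (1963), 129--142.

\bibitem{SX} S. Shi and J. Xiao,
A tracing of the fractional temperature field, arXiv:1506.06123.

\bibitem{Zhai} Z. Zhai, Strichartz type estimates for fractional heat equations,
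\emph{J. Math. Anal. Appl.} \textbf{356} (2009), 642--658; arXiv:0904.3259.

\end{thebibliography}

\end{document}
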